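\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,times}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{example}[lemma]{Example}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\red}{/\!/_{\mathrm{reg}}\,}
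\newcommand{\tw}{\mathrm{tw}}
\newcommand{\mush}{\mu sh}
\DeclareMathOperator{\Fuk}{Fuk}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ms}{ss}
\DeclareMathOperator{\pr}{pr}

\title[Nonabelian reduction of Fukaya categories]{Nonabelian Hamiltonian reduction of Fukaya categories at a singular value}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the wrapped Fukaya category is compatible with singular Hamiltonian reduction by unitary, symplectic and orthogonal groups, for matrix conic bundles over any stably polarized smooth affine base. The proof rests on a theta correspondence for sheaves.
\end{abstract}

\maketitle

\section{Introduction}

We start from an abelian example and its matrix analogue.

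\begin{example}\label{ex abelian}
The circle acts on $X=\{(a,b)\in\C^2: 1+ab\neq0\}$ with weights $(1,-1)$. The zero level of the moment map contains a fixed point. Removing it and dividing by the circle leaves the pair of pants $\{y\neq0,1\}$, where $y=1+ab$. McBreen, Shende and Zhou \cite{MSZ} related the Fukaya category of the pants to an algebraic reduction of the Fukaya category of $X$ by computing both. They did the same for all multiplicative hypertoric varieties.
\end{example}

\begin{example}\label{ex matrix}
Now let $a,b$ be $n\times n$ matrices, and let $U(n)$ act on $X=\{\det(1+ab)\neq0\}$ by $(a,b)\mapsto(ag^{-1},gb)$. This is the space from which multiplicative quiver varieties are built \cite{VdB}. Each of $U(1),\dots,U(n)$ occurs as a stabilizer on the zero level. Removing these points and dividing by $U(n)$ leaves the matrix pair of pants $\{\det y\neq0,\ \det(y-1)\neq0\}$, the complement of a singular divisor.
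\end{example}

We will show that the two Fukaya categories in Example \ref{ex matrix} are related in the same way as those in Example \ref{ex abelian}. The argument does not compute either category, and applies over an arbitrary base.

\vspace{2mm}
Teleman \cite{Teleman} proposed that a Hamiltonian action of a compact group $G$ on $X$ induces a topological action on $\Fuk(X)$, from which one recovers the Fukaya category of the reduction. Such an action has coinvariants and invariants, joined by the norm functor
$$\Fuk(X)_{hG}\longrightarrow\Fuk(X)^{hG}.$$
For connected $G$ the coinvariants are $\Fuk(X)\otimes_{C_*\Omega G}k$, the reduction considered in \cite{MSZ}. When the zero level is singular, the prescription of \cite{LS,MSZ} for tori is to replace the quotient by
$$X\red G:=\{\text{points of }\mu^{-1}(0)\text{ with trivial stabilizer}\}/G,$$
and to wrap around what was deleted. The authors of \cite{MSZ} leave open why one should do either.

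Here is our setting. Let $\A$ be a finite product of matrix algebras over $\R$, $\C$ and $\HH$, with conjugate transposition $a\mapsto a^*$. The group $G=\{g\in\A: g^*g=1\}$ acts on $V=\A\otimes_\R\C$ by left multiplication. Write $v\mapsto v^T$ for the complex linear extension of $*$, and put $\bS=\{z\in V:z^T=z\}$. The invariant map $v\mapsto v^Tv$ is as follows in the three simple cases. The last column is a compact manifold which will appear below.
$$
\begin{array}{c|c|c|c|c}
\A & G & v^Tv & \bS & \cL(\A)\\ \hline
\Mat_n(\R) & O(n) & v^tv & \text{symmetric }n\times n & U(n)/O(n)\\
\Mat_n(\C) & U(n) & (a,b)\mapsto ab & \text{all }n\times n & U(n)\\
\Mat_n(\HH) & Sp(n) & v^tJv & \text{skew }2n\times2n & U(2n)/Sp(n)
\end{array}
$$

\begin{definition}
Let $Y$ be a connected smooth complex affine variety, and let $f:Y\to\bS$ be a morphism transverse to the strata of constant rank. The associated \emph{matrix conic bundle} and its \emph{discriminant} are
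$$X=\{(y,v)\in Y\times V: v^Tv=f(y)\},\qquad D=\{\det f=0\}\subset Y.$$
\end{definition}

The variety $X$ is smooth, and $X\red G=Y\setminus D$. The stabilizers on the zero level are the unitary groups of the algebras $e\A e$, for projections $e\in\A$. Example \ref{ex matrix} is the case $Y=GL_n(\C)$, $f(y)=y-1$.

We take coefficients in $k=\Z$ if $\A$ has no real factor, and in $k=\F_2$ otherwise. By $\Fuk$ we mean the opposite of the split-closed, triangulated, $\Z$-graded wrapped Fukaya category. Affine varieties carry their Stein Liouville structures. As in \cite[\S6]{MSZ}, we read off the action of $G$ from the equivalence \cite{GPS} between $\Fuk(X)$ and microsheaves on an invariant skeleton. For this article that is its definition.

\begin{theorem}\label{main}
Let $X$ be a matrix conic bundle over a stably polarized $Y$. For the stable polarizations of $X$ and $Y\setminus D$ specified in Section \ref{sec proof}, the norm functor factors as
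$$\Fuk(X)_{hG}\xrightarrow{\ \Phi\ }\Fuk(X\red G)\xrightarrow{\ \Psi\ }\Fuk(X)^{hG},$$
and $\Phi$ is fully faithful.

More precisely, there are skeleta $\Lambda$ of $X$ and $\Lambda^\flat$ of $X\red G$, and a map $\Lambda^\flat\to\Lambda/G$ whose fiber over an orbit of type $e$ is $\cL(e\A e)$. Let $\partial\Lambda^\flat$ be the part lying over the non-free orbits. Then $\Phi$ is an equivalence onto the subcategory split-generated by the cocores at points of $\Lambda^\flat\setminus\partial\Lambda^\flat$. The quotient is the category of compact objects among microsheaves supported on $\partial\Lambda^\flat$.
\end{theorem}

Quotients are understood up to split-closure. In rank one the quotient has a simple form.

\begin{corollary}\label{rank one}
Let $\A$ be $\R$, $\C$ or $\HH$, so that $G$ is $\Z/2$, $U(1)$ or $SU(2)$, and $X$ is $\{v_1^2+\dots+v_d^2=f(y)\}$ with $d=1,2,4$. There is an exact sequence of categories
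$$\Fuk(X)_{hG}\longrightarrow\Fuk(Y\setminus D)\longrightarrow\Fuk(D)\otimes k[u^{\pm1}],\qquad \deg u=d.$$
\end{corollary}

The quotient cannot be dispensed with. For $X=V$ the first term vanishes and the other two do not. In Example \ref{ex abelian}, the mirrors of the first two terms are $\Perf\{ab=0\}$ and $\Coh\{ab=0\}$, and $k[u^{\pm1}]$ describes the singularity category of the node.

\vspace{2mm}
The proof accounts for both halves of the prescription. The non-free locus may be deleted because it is nowhere coisotropic, so that by the involutivity theorem no sheaf is microsupported there. The wrapping comes from a Lagrangian correspondence between $V$ and $T^*\cL(\A)$, which replaces each non-free orbit by a copy of $\cL(e\A e)$. We describe this correspondence in Section \ref{sec linear} and quantize it in Section \ref{sec theta}. The result, Theorem \ref{theta}, is a sheaf version of the theta correspondence for the dual pairs $O(n)\times Sp(2n,\R)$, $U(n)\times U(n,n)$ and $Sp(n)\times O^*(4n)$. In Section \ref{sec skeleton} we show that the correspondence carries a suitable skeleton of $X$ to a skeleton of $Y\setminus D$. Section \ref{sec proof} combines these facts, and Section \ref{sec adapted} constructs the required skeleton of $X$.

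\vspace{2mm}
{\bf Earlier work.} The results on singular reduction known to us concern tori. Lekili and Segal \cite{LS} formulated conjectures for conic bundles. Besides \cite{MSZ}, hyperplane arrangements were studied in \cite{LLLM}. Choa, Hu, Lau and Li \cite{CHLL} treat free actions of compact connected groups. For circle actions with nodal singularities they compare the Floer cohomologies of Lagrangians with a prescribed local form. In their equivariant category one takes invariants before wrapping, and we do not compare it with ours. For closed strings and nonabelian groups see \cite{PT}. The use of the punctured pillowcase as a substitute for $\Z/2$-equivariant Floer theory on the torus \cite{CHKK} anticipates the case $d=1$ of Corollary \ref{rank one}.

Our kernel is modeled on the Weil representation and its restriction to dual pairs \cite{KV}; for $\ell$-adic analogues see \cite{LL,GH}. The passage from $Y$ to $Y\setminus D$ undoes, locally, a nonabelian symplectic cut \cite{Weitsman}.

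\section{Two moment maps}\label{sec linear}

Write $\tr$ and $\det$ for the trace and determinant of left multiplication on $\A$, and for their extensions to $V$. Put $\langle a,b\rangle=\tr(a^*b)$, and let $P\subset\A$ be the self-adjoint elements. We write $v=p+ix\in V$ also as a row vector $(x,p)$. Thus $V=T^*\A$, with Liouville form
$$\lambda_V=\tfrac12\big(\langle p,dx\rangle-\langle x,dp\rangle\big)=d^c(|v|^2/4).$$

The moment map $\mu$ of $G$ vanishes at $v$ exactly when $xp^*=px^*$, that is, when $\A v$ is isotropic. The stabilizer of $v$ is the unitary group of $e\A e$, where $e$ is the largest projection with $ev=0$. We say that $v$ has \emph{type} $e$, and is \emph{free} if $e=0$.

Let $\cL=\cL(\A)$ be the manifold of Lagrangian $\A$-submodules of $V$. Every isotropic submodule lies in some $\ell\in\cL$. If $\mu(v)=0$ and $v$ has type $e$, the $\ell$ containing $v$ form a copy of $\cL(e\A e)$. Each $\ell$ has a generator $v_\ell$ which is unitary in $V$, unique up to $G$.

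So a point of $\mu^{-1}(0)$ can be written $v=av_\ell$, and $v^Tv=v_\ell^Ta^*av_\ell$ is invertible exactly when $v$ is free. The fiber of $v\mapsto v^Tv$ over an invertible element is a $G_\C$-torsor, which by the Kempf--Ness theorem meets $\mu^{-1}(0)$ in one $G$-orbit. Hence $X\red G=Y\setminus D$. The image of the differential of $v\mapsto v^Tv$ contains the tangent space to the rank stratum, so $X$ is cut out transversally.

Let $G'\subset GL_2(\A)$ be the group of matrices which act symplectically on $V$ by right multiplication. We identify the dual of its Lie algebra $\fg'$ with the space $\fh$ of Hermitian $2\times2$ matrices over $\A$, so that the moment map is
$$\nu:V\to\fh,\qquad \nu(x,p)=(x,p)^*(x,p).$$
The entries of $\nu$ generate the $G$-invariant polynomials, and so separate the $G$-orbits. We have $v^Tv=w(\nu(v))$ for a linear surjection $w:\fh\to\bS$.

The submodules $\ell_s=\A\cdot(1,-s)$, $s\in P$, form the \emph{big cell} $P\subset\cL$. These are the $\ell$ containing a vector with $x$ invertible. Call $\gamma\in G'$ \emph{elementary} if it is a product of shears $(x,p)\mapsto(x,p+xs)$ and copies of $(x,p)\mapsto(p,-x)$. Elementary elements act transitively on $\cL$. Indeed, given $\ell$, choose $\ell_s$ transverse to it. A shear and a rotation make $\ell_s$ vertical, after which $\ell$ lies in the big cell and can be sheared to $\ell_0$.

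Let $\Gamma=\{(\ell,v):v\in\ell\}$. The form $\lambda_V$ vanishes on the fibers of $\Gamma\to\cL$, so it is the pullback of the canonical form along a unique map $\xi:\Gamma\to T^*\cL$ over $\cL$. This map is $G$-invariant and $G'$-equivariant. Over the big cell,
$$\xi\big(\ell_s,(x,-xs)\big)=\tfrac12x^*x\in P=T^*_sP.$$
We write $\xi\geq0$ for covectors in the image, and $\xi>0$ for the images of free vectors. Let $\nu':T^*\cL\to\fh$ be the moment map of $G'$.

\begin{lemma}\label{moment}
The maps $\nu$ and $\nu'$ are proper and Poisson, and carry the Liouville fields to the Euler field of $\fh$. We have $\nu(v)=\nu'(\ell,\xi)$ if and only if $v\in\ell$ and $\xi=\xi(\ell,v)$. Moreover $\xi\geq0$ if and only if $\nu'(\ell,\xi)$ is positive semidefinite.
\end{lemma}

\begin{proof}
Both maps are equivariant moment maps, obtained by contraction with Liouville forms which agree on $\Gamma$. So they are Poisson, and $\nu'\circ\xi=\nu$ on $\Gamma$. As $\nu'$ is linear on fibers, this gives
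$$\nu'(\ell_s,\xi)=2\,(1,-s)^*\,\xi\,(1,-s).$$
If this equals $\nu(x,p)$, evaluation on the column $(s,1)^t$ gives $xs+p=0$, and the upper left entry gives $\xi=\frac12x^*x$. The remaining assertions follow from the two formulas and the transitivity of $G'$.
\end{proof}

Finally, $\theta_\ell=\xi(\ell,v_\ell)$ is a one-form on $\cL$ with $\theta>0$. It is the pullback of $\lambda_V$ by a local choice of $v_\ell$, so $\theta=\frac12d\arg\det v_\ell$ is closed. On the free part of $\mu^{-1}(0)$ we obtain
\begin{equation}\label{theta form}
\theta=\tfrac14\,d\arg\det(v^Tv).
\end{equation}

\section{A theta correspondence for sheaves}\label{sec theta}

\subsection{Conventions}
We use unbounded complexes of sheaves of $k$-modules. For the validity of the results of \cite{KS} in this setting, see \cite{RS,NS}. For a manifold $N$, let $\cT(N)$ be Tamarkin's category of sheaves $F$ on $N\times\R$ with $F\star k_{[0,\infty)}\cong F$, where $\star$ is convolution in $t\in\R$ \cite{Tamarkin}. Their microsupports $SS(F)$ lie in $\{\tau\geq0\}$. We write
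$$\ms(F)=\{(q,p,t):(q,t;p,1)\in SS(F)\}\subset J^1N,$$
where $J^1N$ has contact form $dt+p\,dq$. An object with empty $\ms$ is zero. For a function $\varphi$ on $N$, let $e^\varphi$ denote both the sheaf $k_{\{t+\varphi\geq0\}}$ and convolution with it, which is pushforward by $t\mapsto t-\varphi$. A superscript $G$ denotes equivariant sheaves, and $\cT_\Sigma$ denotes objects with $\ms\subset\Sigma$.

\begin{lemma}\label{compact}
Let $F\in\cT(N)$, and suppose $\ms(F)$ is proper over $N$. Then $SS(F)$ contains no nonzero covector with $\tau=0$. If $\ms(F)$ is compact and $N$ is connected and noncompact, then $F$ has compact support.
\end{lemma}

\begin{proof}
Locally on $N$, the sheaf $F$ has microsupport in $\{\tau\leq0\}$ for $t\ll0$, so it vanishes there. Near a nonzero covector with $\tau=0$, the set $SS(F)$ lies in the hypersurface $\{\tau=0\}$. By \cite[Prop.~6.5.2]{KS} this part of $SS(F)$ is invariant under translation in $t$, hence empty. In the second case $F$ is therefore locally constant on the connected complement of a compact set, and vanishes somewhere on it.
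\end{proof}

On $J^1(N\times\A)=T^*N\times V\times\R$ we use the coordinate $\bar t=t+\frac12\langle x,p\rangle$. The contact form is then $d\bar t+p\,dq+\lambda_V$, so $G'$ acts by contactomorphisms preserving $\bar t$.

For a Euclidean space $E$, the Fourier transform $F\mapsto\int_xe^{-\langle x,x'\rangle}F$ is an autoequivalence of $\cT(N\times E)$. It transforms $\ms$ by $(x,p)\mapsto(p,-x)$, preserving $\bar t$ \cite{Tamarkin,DAgnolo,Gao}. Shears are realized by the functors $e^{\langle x,xs\rangle/2}$. Composing these, we obtain for each elementary $\gamma$ an autoequivalence $\sU_\gamma$ of $\cT(N\times\A)^G$ which transforms $\ms$ by $\gamma$. It commutes with pullback, $!$-pushforward and convolution in the variables of $N$.

Let $\A^\times$ be the invertible elements of $\A$, and fix a manifold $B$ of parameters. The next lemma is what allows us to ignore the non-free locus.

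\begin{lemma}\label{vanishing}
Let $F\in\cT(B\times\A)^G$. If $\sU_\gamma F$ vanishes over $B\times\A^\times$ for every elementary $\gamma$, then $F=0$.
\end{lemma}

\begin{proof}
By equivariance, $\mu=0$ on $\ms(F)$. If $v\in\mu^{-1}(0)$ is free, some elementary $\gamma$ carries $\A v$ to $\ell_0$, and then the $x$-component of $v\gamma$ is invertible. So no free $v$ occurs in $\ms(F)$.

Suppose $F\neq0$, and choose a point of $\ms(F)$ at which $\dim\A v$ is maximal. Nearby, $\ms(F)$ lies over the submanifold of $V$ on which this dimension is constant. If $e\neq0$ is the type of $v$, its tangent space is
$$(1-e)V\oplus e\A v\ \subset\ (1-e)V\oplus eV,$$
and the right side is a symplectic direct sum. Since $\dim e\A v=\dim e\A(1-e)<\frac12\dim eV$, the submanifold is not coisotropic at $v$. This contradicts the involutivity of the microsupport \cite[Thm.~6.5.4]{KS}.
\end{proof}

\subsection{The kernel}
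Consider the $G'$-invariant Legendrian
$$\widetilde\Gamma=\{(\ell,-\xi(\ell,v),v,\bar t=0):v\in\ell\}\subset J^1(\cL\times\A).$$
Over the big cell it is $\ms(e^Q)$, where $Q(s,x)=-\frac12\langle s,x^*x\rangle$.

For $U\subset\cL$ open, consider objects $K\in\cT(U\times\A)^G$ with $\ms(K)\subset\widetilde\Gamma$. If $U$ lies in the big cell, Lemma \ref{compact} applied to $e^{-Q}K$ identifies them with local systems on $U\times BG$. The functors $\sU_\gamma$ give the same description over the elementary translates of the big cell. Call $K$ \emph{simple} if locally it corresponds to a local system of invertible $k$-modules. This does not depend on $\gamma$, because $k$-linear autoequivalences of $k$-modules preserve invertibility.

By our choice of $k$, there is no nontrivial homomorphism $\pi_0G\to k^\times$. So simple objects are locally unique up to shift, with automorphism group $k^\times$. They form a $\Pic(k)$-torsor $\cG$ over $\cL$. The shift acquired around a loop is, up to sign, its Maslov index as a loop of Lagrangians in $V$ \cite[\S7.5]{KS}.

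\begin{lemma}\label{torsor}
The torsor $\cG$ becomes trivial over $k[u^{\pm1}]$, where $\deg u=2$ if $k=\Z$, and $\deg u=1$ if $k=\F_2$.
\end{lemma}

\begin{proof}
It suffices to write $\cG$ as a product of torsors pulled back from circles, with monodromy a shift by a multiple of $\deg u$. For $k=\F_2$ this is automatic, as $\Pic(k)=\Z$. For $k=\Z$, the torsor is the product of those of the simple factors of $\A$. For a simple factor, $\cL$ fibers over a circle with $2$-connected fiber $SU(n)$ or $SU(2n)/Sp(n)$, so $\cG$ is pulled back from the circle. The Maslov index is even because the spaces $\ell$ are complex vector spaces, hence oriented.
\end{proof}

Let $\cT^\tw(B\times\cL)$ be the category twisted by $\cG^{-1}$. An object $H$ assigns to each local simple object $K$ an object $H_K\in\cT(B\times U)$, compatibly with restriction and with $H_{K\otimes L}=H_K\otimes L^{-1}$ for $L\in\Pic(k)$. Then $\iota H=H_K\star K$ is a well defined object of $\cT(B\times\cL\times\A)^G$. Let $\pi$ be the projection along the compact manifold $\cL$, and put
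$$\Psi=\pi_*\,\iota:\ \cT^\tw(B\times\cL)\longrightarrow\cT(B\times\A)^G.$$

Over the big cell $\iota=e^Q\pr^*$, where $\pr$ is the projection along the stack $[\A/G]$. Its left adjoint is $\pr_\natural e^{-Q}$. Here $\pr_\natural$ is $!$-pushforward along $\A$, shifted by $\dim\A$, followed by $G$-coinvariants. Conjugating by the $\sU_\gamma$ gives left adjoints over the other cells. They commute with restriction to open subsets, so they glue to a left adjoint $\iota^L$. Thus $\Psi$ preserves colimits and has the left adjoint $\Phi=\iota^L\pi^*$.

For elementary $\gamma$, the functor $\sU_\gamma$ identifies $\cG$ with its translate by $\gamma$. It therefore intertwines $\Psi$ and $\Phi$ with the action of $\gamma$ on $\cL$.

\begin{theorem}\label{theta}
\begin{enumerate}
\item The functor $\Phi$ is fully faithful.
\item We have $\Psi H=0$ if and only if $\ms(H)$ is disjoint from $\{\xi>0\}$.
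\item Let $B$ be connected and noncompact, and let $\Sigma\subset T^*B\times\nu(\mu^{-1}(0))\times\R$ be compact. Let $\Sigma_V\subset J^1(B\times\A)$ and $\Sigma_\cL\subset J^1(B\times\cL)$ be its preimages under $\nu$ and $\nu'$, the last coordinate being $\bar t$ and $t$ respectively. Then $\Phi$ and $\Psi$ restrict to adjoint functors between $\cT_{\Sigma_V}(B\times\A)^G$ and $\cT^\tw_{\Sigma_\cL}(B\times\cL)$. The restricted $\Psi$, followed by forgetting equivariance, preserves compact objects.
\end{enumerate}
\end{theorem}

\begin{proof}
We suppress $B$. Let $j:\A^\times\to\A$ be the inclusion, and let $\rho(x)=\frac12x^*x$. The map $\rho$ identifies $[\A^\times/G]$ with the open cone $P_{>0}$. Write $\mathfrak F$ for the Fourier transform on $P$.

The restriction of a simple object to a point $\ell\in\cL$ has microsupport over $\ell\subset V$, as one sees by moving $\ell$ into the big cell. If $\ell$ is outside the big cell, this restriction therefore vanishes over $\A^\times$. So only the big cell contributes to $j^*\Psi$, and since $Q=-\langle s,\rho(x)\rangle$ we find
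\begin{equation}\label{fourier}
j^*\Psi H=\mathfrak F(H|_P)\big|_{P_{>0}}.
\end{equation}

(1) We first show that the unit $F\to\Psi\Phi F$ becomes an isomorphism after applying $j^*$. By excision there are two cases.

Suppose $F=j_!F'$. The functor \eqref{fourier} is a composite of two restrictions to open sets and an equivalence, so its left adjoint $\Phi j_!$ is fully faithful. Thus the unit $F'\to j^*\Psi\Phi j_!F'$ is an isomorphism, as required.

Suppose $j^*F=0$. Up to a shift, $\mathfrak F(\Phi F|_P)$ is the $G$-coinvariants of $\rho_!F$, which vanishes on $P_{>0}$. So $j^*\Psi\Phi F=0$ as well.

The same holds after applying any $\sU_\gamma$. By Lemma \ref{vanishing}, the cone of the unit is zero.

(2) The right side of \eqref{fourier} vanishes if and only if $\ms(H)$ avoids $\{\xi>0\}$ over the big cell. Apply this to all elementary translates, and use Lemma \ref{vanishing}.

(3) Over the big cell, and hence everywhere, $\ms(\iota H)$ consists of the points $(\ell,\xi-\xi(\ell,v),v,\bar t)$ with $(\ell,\xi,\bar t)\in\ms(H)$ and $v\in\ell$. The estimate for proper pushforward \cite[Prop.~5.4.4]{KS} and Lemma \ref{moment} give $\ms(\Psi H)\subset\Sigma_V$.

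Conversely, let $\ms(F)\subset\Sigma_V$. All $\sU_\gamma F$ have compact support by Lemma \ref{compact}, so the pushforward along $\A$ in the formula for $\Phi$ is proper. By the same estimate, its microsupport consists of points $(\ell,\xi(\ell,v),\bar t)$ with $(v,\bar t)\in\ms(F)$, and so lies in $\Sigma_\cL$. Coinvariants are a colimit, and preserve this closed condition.

Finally, forget equivariance. Locally on $\cL$ and up to shift, the right adjoint of the resulting functor is given by $*$-pushforward of $e^{-Q}\pi^*F$ along $\A$. For $F\in\cT_{\Sigma_V}$ this equals the $!$-pushforward. So the right adjoint lands in $\cT^\tw_{\Sigma_\cL}$ and preserves colimits, which proves the last assertion.
\end{proof}

\section{Lagrangian skeleton of the regular reduction}\label{sec skeleton}

Fix a closed embedding of $Y$ in an affine space. Put $\lambda_Y=d^c(|y|^2/4)$, and on $X$ put $\varphi_0=(|y|^2+|v|^2)/4$ and $\lambda_0=d^c\varphi_0$. Let $X_0=\{\varphi_0\leq c\}$, where $c$ is large.

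\begin{definition}\label{def adapted}
Let $h$ be an invariant real analytic function near $X_0$. The form $\lambda=\lambda_0+dh$ is \emph{adapted} if its Liouville field $Z$ points outward along $\partial X_0$ and the following hold.
\begin{enumerate}
\item[(a)] The zeros of $Z$ form finitely many orbits. Some invariant smooth function $\phi$ takes distinct values on these orbits and has $Z\phi>0$ elsewhere.
\item[(b)] At each zero, consider the part of the normal space to the orbit on which the stabilizer acts nontrivially. There the linearization of $Z$ has eigenvalues with positive real part.
\item[(c)] The skeleton $\Lambda$ is subanalytic and isotropic.
\end{enumerate}
\end{definition}

\begin{proposition}\label{adapted}
Adapted forms exist for all sufficiently large $c$.
\end{proposition}

We prove this in Section \ref{sec adapted}. Fix an adapted form. Since $Z\mu=\mu$, we have $\Lambda\subset\mu^{-1}(0)$.

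\subsection{Construction}
The variety $X$ is the preimage under $\nu$ of
$$\cY=\{(y,\eta)\in Y\times\fh: w(\eta)=f(y)\}.$$
Let $X^\flat\subset Y\times T^*\cL$ be the preimage of $\cY$ under $\nu'$, and let $X^\flat_{\geq0}$ and $X^\flat_{>0}$ be its parts with $\xi\geq0$ and $\xi>0$.

Consider the matrix of Poisson brackets of the real equations defining $\cY$. It is invertible along $\nu(X)$, because $X$ is a transversally cut out complex submanifold. By Lemma \ref{moment} it is invertible along $\nu'(X^\flat_{\geq0})$. So near $X^\flat_{\geq0}$, the space $X^\flat$ is an analytic symplectic submanifold. We work in a small neighborhood of the compact set
$$\Omega=X^\flat_{\geq0}\cap\{\varphi_0\leq c\},$$
noting that $\varphi_0$ is a function of $(y,\eta)$. The correspondence $\Gamma$ identifies $X^\flat_{>0}$ with $X\red G=Y\setminus D$, as exact symplectic manifolds.

By Luna's theorem \cite{Luna}, $h$ is locally an analytic function of $(y,\nu(v))$. The pullbacks of these local functions to $X^\flat$ agree on $X^\flat_{\geq0}$. This set is the closure of its interior, as \eqref{flow} below shows already for $h=0$, so they agree near it. A partition of unity now gives a smooth function $\bar h$ of $(y,\eta)$ whose pullback to $X$ is $h$ and whose pullback $h^\flat$ to $X^\flat$ is analytic. Put
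$$\lambda^\flat=(\lambda_Y+\lambda_{\mathrm{can}})|_{X^\flat}+dh^\flat,\qquad \Lambda^\flat=(\nu')^{-1}\nu(\Lambda).$$
The set $\Lambda^\flat$ is compact and subanalytic. It is isotropic, because $\lambda$ and $\lambda^\flat$ have the same pullback along $\Gamma$. By Lemma \ref{moment}, the fibers of $\Lambda^\flat\to\Lambda/G$ are the manifolds $\cL(e\A e)$.

\subsection{The Liouville flow}
For $\epsilon\geq0$, let $Z_\epsilon$ be the Liouville field of $\lambda^\flat-\epsilon\theta$. It is the sum of the ambient Liouville field, the vertical field $-\epsilon\theta$, the Hamiltonian field of $\bar h$, and a combination of the Hamiltonian fields of the defining equations. At each point, the Hamiltonian field of a function of $(y,\eta)$ acts on $T^*\cL$ by an element of $\fg'$. So along an orbit,
\begin{equation}\label{flow}
\dot\ell=\ell a,\qquad \dot\eta=A^*\eta+\eta A-\epsilon\,\nu'(\theta_\ell),\qquad A=\tfrac12+a,
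\end{equation}
for a smooth $\fg'$-valued function $a$. When $\epsilon=0$, both $a$ and $\dot y$ depend only on $(y,\eta)$, and the same functions describe $Z$ on $X$, with $\dot v=vA$. In particular $Z$ and $Z_0$ cover the same vector field on $\cY$.

Let $\gamma$ solve $\dot\gamma=\gamma A$. In the frame moving by $\gamma$, equation \eqref{flow} says that $\ell$ is constant and that $\xi$ has derivative $-\epsilon$ times a positive definite covector. Hence \emph{the backward flow of $Z_\epsilon$ preserves $X^\flat_{\geq0}$, and for $\epsilon>0$ carries it into $X^\flat_{>0}$}.

\begin{lemma}\label{repel}
There is a compact neighborhood $\cN$ of $\Omega$ such that, for all small $\epsilon\geq0$, every forward orbit of $Z_\epsilon$ which stays in $\cN$ lies in $\Omega$.
\end{lemma}

\begin{proof}
First we work near a zero $(y_0,v_0)$ of $Z$, of type $e$. Let $A_0$ and $\eta_0$ be the values of $A$ and $\eta$ there, so that $v_0A_0=0$. The part of $TX$ on which the stabilizer acts nontrivially is $eV$, and it meets the tangent space to the orbit in $e\A v_0$. The linearization of $Z$ acts on $eV$ by $A_0$. So (b) says that the eigenvalues of $A_0$ on $e(V/\A v_0)$ have positive real part.

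It follows that the same holds on $V/\A v_0$. In a simple factor of $\A$ where $e\neq0$, the eigenvalues are the same. In a factor where $e=0$, the subspace $\A v_0$ is Lagrangian and killed by $A_0$, so $A_0$ is the identity on the quotient. Dually, the eigenvalues have positive real part on the space of column vectors
$$\ker\eta_0=\{b\in\A^2:v_0b=0\}.$$

Suppose a forward orbit stays close to the fiber over $(y_0,\eta_0)$, that $\epsilon$ is small, and that $\eta$ is not positive semidefinite at some time. Choose $b$ with $\tr(b^*\eta b)<0$, and let it evolve by $\dot b=-Ab$. By \eqref{flow}, $\tr(b^*\eta b)$ does not increase. As $\eta$ is close to $\eta_0\geq0$, the vector $b$ stays in a narrow cone around $\ker\eta_0$. As $A$ is close to $A_0$, a suitable Euclidean norm of $b$ decays exponentially in this cone. Then $\tr(b^*\eta b)\to0$, a contradiction. So there are disjoint neighborhoods $U_i$ of these finitely many fibers such that a forward orbit staying in $U_i$ lies in $X^\flat_{\geq0}$.

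By \cite{Schwarz}, $\phi$ is a smooth function of $(y,\eta)$, so it defines a function on $X^\flat$. On $\Omega$ we have $Z_0\phi>0$ away from the fibers just considered. Choose smaller neighborhoods $U_i'\Subset U_i$. For $\cN$ and $\epsilon$ small, an orbit in $\cN$ which passes from $U'_i$ out of $U_i$ increases $\phi$ by at least some fixed $\kappa>0$. Choose $U_i''\subset U_i'$ so that the sets $\phi(U''_i)$ lie in disjoint intervals of length less than $\kappa$. Shrink $\cN$ and $\epsilon$ so that $Z_\epsilon\phi$ has a positive lower bound on $\cN\setminus\bigcup U_i''$.

An orbit in $\cN$ which visits $U_i''$ and then leaves $U_i$ can never return to $U_i''$. Since $\phi$ is bounded, a forward orbit in $\cN$ eventually stays in one $U_i$. It is then eventually in $X^\flat_{\geq0}$, hence always in it by backward invariance. Finally it lies in $\{\varphi_0\leq c\}$, because $Z_\epsilon\varphi_0$ has a positive lower bound on $\cN\cap\{\varphi_0\geq c\}$ when $\cN$ and $\epsilon$ are small.
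\end{proof}

\begin{proposition}\label{skeleton}
The set $\Lambda^\flat$ is the skeleton of a Liouville domain $W^\flat\subset(X^\flat,\lambda^\flat)$. This domain is deformation equivalent to the Stein manifold $Y\setminus D$.
\end{proposition}

\begin{proof}
Recall that a compact invariant set is a repeller if all other points of some compact neighborhood leave that neighborhood in forward time \cite{Conley}. A repeller has a smooth Lyapunov function \cite{Wilson}, so for a Liouville field it is the skeleton of a Liouville domain. Call a compact set \emph{trapping} if the backward flow carries it into its interior. Its maximal invariant subset is then a repeller. If one set is trapping for a path of Liouville forms, the resulting domains are deformation equivalent.

By Lemma \ref{repel}, the points whose forward $Z_0$-orbit stays in $\cN$ are exactly those of $\Lambda^\flat$. This gives $W^\flat\subset\cN$.

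Fix a small $\epsilon>0$. Then $W^\flat$ is still a Liouville domain for $\lambda^\flat-\epsilon\theta$, and its skeleton lies in $\Omega$ by Lemma \ref{repel}. Conversely, the backward flow of $Z_0$ carries $\Omega$ into the interior of $W^\flat$ in finite time, and hence so does that of $Z_\epsilon$. So this skeleton is the maximal $Z_\epsilon$-invariant subset of $\Omega$.

Now replace $h$ by $sh$, for $s\in[0,1]$. Equation \eqref{flow} still holds, and pointing outward along $\{\varphi_0=c\}$ is a convex condition. So $\Omega$ is trapping for the whole path, and we may set $h=0$.

On $X^\flat_{>0}=Y\setminus D$ the form is then, by \eqref{theta form}, equal to $d^c\varphi_\epsilon$, where
$$\varphi_\epsilon=\varphi_{\mathrm{red}}-\tfrac\epsilon4\log|\det f|,\qquad \varphi_{\mathrm{red}}=\tfrac14\big(|y|^2+\tr|f(y)|\big).$$
Here $\varphi_{\mathrm{red}}$ is the reduced K\"ahler potential, and $|f|$ is the positive factor in the polar decomposition. The function $\varphi_\epsilon$ is exhausting and strictly plurisubharmonic on $Y\setminus D$.

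The set of its critical points, for $0<\epsilon\leq1$, is semialgebraic, and $\varphi_{\mathrm{red}}$ is bounded on it. Otherwise it would contain a semialgebraic curve with $\varphi_{\mathrm{red}}=r\to\infty$, along which $1=\frac\epsilon4\frac{d}{dr}\log|\det f|=O(1/r)$. So for $c$ large, independently of $\epsilon$, all critical points lie in $\Omega$. The maximal invariant subset of $\Omega$ is therefore the skeleton of $(Y\setminus D,\varphi_\epsilon)$.

It remains to compare $\varphi_\epsilon$ with the norm squared of an affine embedding of $Y\setminus D$. Both functions are eventually strictly increasing along any semialgebraic curve leaving every compact set. So the critical points of their convex combinations stay in a compact set, and these combinations give a Liouville homotopy.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec proof}

Let $W$ be a Liouville manifold with skeleton $\Lambda_W$. To define microsheaves $\mush_{\Lambda_W}$, one embeds $W\times\R$ in a cosphere bundle, writes the normal bundle as $\sigma\otimes\C$, and thickens $\Lambda_W$ along $\sigma$ \cite{NS}. These choices specify a stable polarization of $W$. We use the following results.

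\begin{theorem}[{\cite[Thm.~1.4 and \S7]{GPS}, \cite[\S7]{NS}; see also \cite[\S5.2]{LNS}}]\label{cited}
Let $W$ be real analytic and deformation equivalent to a Weinstein manifold, with $\Lambda_W$ subanalytic and isotropic.
\begin{enumerate}
\item For any stable polarization, $\Ind\Fuk(W)\cong\mush_{\Lambda_W}(\Lambda_W)$. The (homological) cocores at smooth Lagrangian points corepresent the microstalks.
\item Suppose that a neighborhood of $\Lambda_W\times0$ in the contactization of $W\times T^*\R^m$, $m\geq1$, is identified with an open subset of $J^1N$, where $N$ is connected and noncompact. Let $O\subset J^1\R^m$ be a small, sufficiently thin unknot, whose front is two parallel disks joined along a cusp. Then microlocalization along the lower disk is an equivalence from compactly supported sheaves on $N\times\R$ microsupported in $\Lambda_W\times O$ to $\mush_{\Lambda_W}(\Lambda_W)$.
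\end{enumerate}
\end{theorem}

By Lemma \ref{compact}, the source in (2) is $\cT_{\Lambda_W\times O}(N)$.

Part (2) also holds for sheaves twisted by a torsor on $N$ as in Lemma \ref{torsor}. Indeed, microlocalization along a subanalytic isotropic preserves limits and colimits. This is a local statement, so it holds in the twisted case, and there is a left adjoint. After tensoring with $k[u^{\pm1}]$ the twist disappears, so the unit and counit become isomorphisms. As $k$ is a summand of $k[u^{\pm1}]$, they were isomorphisms already.

\subsection{A common embedding}
Write the stable polarization of $Y$ as $TY\oplus\C^j\cong\tau\otimes\C$, and choose a real bundle $\beta$ with $\tau\oplus\beta$ trivial. Let $B$ be the total space of $\beta\oplus\R^{j+1}$. The graph of $\lambda_Y$ embeds $Y$ in $T^*Y\subset T^*B$, and the canonical form restricts to $\lambda_Y$. The symplectic normal bundle is $\overline{TY}\oplus\C^{j+1}\oplus(\beta\otimes\C)$, which is trivial.

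Now $X\subset T^*B\times V$ and $X^\flat\subset T^*B\times T^*\cL$ are the preimages of $\cY\subset T^*B\times\fh$. Near $\nu(\Lambda)$, the Poisson bracket makes the conormal bundle of $\cY$ a symplectic vector bundle. It is trivial: it is the sum of the conormal bundle of $Y$ and the trivial complex bundle with fiber $\bS^*$, on which the bracket comes from a Hermitian form. So we may choose defining functions $w_1,\dots,w_{2m}$ for $\cY$ whose brackets along $\cY$ are the standard ones.

We straighten these as in Weinstein's splitting theorem; compare \cite{FM}. Put $q_1=w_1$, and let $p_1$ solve $\{q_1,p_1\}=1$ with $p_1=0$ on $\{w_2=0\}$. The two Hamiltonian flows commute and split off a disk. Repeat the construction on $\{q_1=p_1=0\}$. We obtain canonical coordinates $(q,p)$, whose flows identify a neighborhood of $\nu(\Lambda)$ with the product of an open set in $\cY$ and a ball in $T^*\R^m$.

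Since $\nu$ and $\nu'$ are proper and Poisson, the flows lift. They identify neighborhoods of $\Lambda$ and $\Lambda^\flat$ with open sets in $X\times T^*\R^m$ and $X^\flat\times T^*\R^m$, compatibly with $\nu$, $\nu'$ and $G$.

In these coordinates the ambient Liouville forms are
$$\lambda+p\,dq+dg\qquad\text{and}\qquad\lambda^\flat+p\,dq+dg,$$
for one and the same function $g$ on $T^*B\times\fh$. Indeed, the primitive equals $-\bar h$ on $\cY$, and is extended by integrating the contractions of the Liouville form with the Hamiltonian fields of $q$ and $p$. Up to sign, these contractions are the derivatives of $q$ and $p$ along the Liouville field. By Lemma \ref{moment} they are functions on $T^*B\times\fh$.

Thus $t+g$ is a contactization coordinate on both sides. Let
$$\Sigma=\{(z,q,p,t): z\in\nu(\Lambda),\ (q,p,t+g)\in O\}\subset T^*B\times\fh\times\R.$$
The flows preserve $\nu(\mu^{-1}(0))$, so $\Sigma$ satisfies the hypothesis of Theorem \ref{theta}(3). Its preimages are
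$$\Sigma_V=\Lambda\times O,\qquad\Sigma_\cL=\Lambda^\flat\times O.$$

\subsection{The two categories}
Give $X$ the $G$-equivariant stable polarization determined by this embedding. By Theorem \ref{cited},
$$\cT_{\Sigma_V}(B\times\A)\cong\mush_\Lambda(\Lambda)\cong\Ind\Fuk(X).$$
The set $\Sigma_V$ is invariant and lies in $\mu^{-1}(0)$. So the action of $G$ on $B\times\A$ induces topological actions on the first two categories, which microlocalization intertwines. This is the action on $\Fuk(X)$ in Theorem \ref{main}. Its invariants are equivariant sheaves.

For presentable categories, the limit over $BG$ agrees with the colimit. Hence
\begin{equation}\label{upstairs}
\cT_{\Sigma_V}(B\times\A)^G\cong\Ind\big(\Fuk(X)_{hG}\big).
\end{equation}
Inside this category, $\Fuk(X)^{hG}$ consists of the objects which are compact after forgetting equivariance. The norm functor is the inclusion of the compact objects among these.

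On the other side, the twisted form of Theorem \ref{cited}(2) identifies $\cT^\tw_{\Sigma_\cL}(B\times\cL)$ with twisted microsheaves on $\Lambda^\flat$. Locally on $\cL$, the functor $\iota$ is pullback along $\A$ followed by quantized contact transformations. By \cite[Prop.~6.6.2]{KS}, it identifies twisted microsheaves on $\Lambda^\flat$ with ordinary microsheaves on its further thickening along the subspaces $\ell\subset V$. These are by definition $\mush_{\Lambda^\flat}$ for the embedding of $X^\flat$ in $T^*B\times T^*\cL\times V$, with $\sigma=\R^m\oplus\ell$.

Give $W^\flat$, and hence $Y\setminus D$, this stable polarization. Proposition \ref{skeleton} and Theorem \ref{cited}(1) yield
\begin{equation}\label{downstairs}
\cT^\tw_{\Sigma_\cL}(B\times\cL)\cong\mush_{\Lambda^\flat}(\Lambda^\flat)\cong\Ind\Fuk(X\red G).
\end{equation}

\subsection{Conclusion}
Theorem \ref{theta} gives a colimit preserving functor $\Psi$ from \eqref{downstairs} to \eqref{upstairs}, with a fully faithful left adjoint $\Phi$. It follows that $\Phi$ preserves compact objects. By Theorem \ref{theta}(3), $\Psi$ carries compact objects into $\Fuk(X)^{hG}$. Since $\Psi\Phi$ is the identity, we have factored the norm functor.

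Microsheaves on $\Lambda^\flat\times O$ are locally constant along $O$, and the flows of $q$ and $p$ preserve the rank of $\eta$. So by Theorem \ref{theta}(2), the kernel of $\Psi$ consists of the microsheaves supported on $\partial\Lambda^\flat$. By involutivity, these are the microsheaves whose microstalks vanish at the smooth Lagrangian points of $\Lambda^\flat\setminus\partial\Lambda^\flat$.

The image of $\Phi$ is the left orthogonal of this kernel. It is therefore generated under colimits by the corepresentatives of those microstalks, which are the corresponding cocores, and the quotient by it is the kernel of $\Psi$. Passing to compact objects proves Theorem \ref{main}. \qed

\begin{proof}[Proof of Corollary \ref{rank one}]
Here $\cL$ is a circle of Maslov index $d$, and $\partial\Lambda^\flat$ is the locus $\eta=0$. The symplectic leaf $\{\eta=0\}$ is $T^*B$, and it meets $\cY$ in $D=X^G$. The splitting constructed above restricts to this leaf. So $\Sigma\cap\{\eta=0\}$ is $\Lambda_D\times O\subset J^1B$, where $\Lambda_D=\Lambda^G$ is the skeleton of $(D,\lambda|_D)$.

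The kernel of $\Psi$ consists of twisted sheaves microsupported in the product of this set with the zero section of $T^*\cL$. They are locally constant along $\cL$. Such a sheaf is the same as an object $F$ of $\cT_{\Lambda_D\times O}(B)\cong\Ind\Fuk(D)$ with an isomorphism $F\cong F[d]$. This is a module over $k[u^{\pm1}]$ in $\Ind\Fuk(D)$.
\end{proof}

\section{Invariant skeleta and the proof of Proposition \ref{adapted}}\label{sec adapted}

Condition (b) of Definition \ref{def adapted} is a plurisubharmonic version of Mayer's condition on invariant Morse functions \cite{Mayer}. For condition (c) we carry out equivariantly the perturbation argument of \cite[\S7]{GPS}. We use that equivariant smooth maps between analytic $G$-manifolds can be approximated by equivariant analytic maps \cite{MS}.

\vspace{2mm}
\emph{Step 1: the Hessian.} Regard $v\in V$ as a block diagonal complex matrix. Let $\rho_r(v)$ be the sum of the squared absolute values of its minors of size $r+1$. Call a critical point of an invariant function \emph{good} if the Hessian is positive definite on the subspace named in (b). We construct an invariant exhausting strictly plurisubharmonic function $\varphi$, which is $C^1$-close to $\varphi_0$ near a fixed Stein domain of $\varphi_0$, and whose critical orbits there are nondegenerate and good.

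Suppose this has been achieved for the critical points of rank less than $r$. Then those of rank $r$ form a compact set. By the Kempf--Ness theorem they lie on closed $G_\C$-orbits, and their stabilizers in $G_\C$ are the complexifications of their stabilizers in $G$. So each is a $G_\C$-translate of a point $(y,v)$ with $\mu(v)=0$.

At such a point, of type $e$, the nontrivial part of $TX$ is $eV$. It meets the tangent space of $\{\mathrm{rank}\leq r\}$ in $eVv$, which is contained in $\fg_\C v$. This holomorphic statement persists at the translates. The Hessian of $\rho_r$ is nonnegative, with kernel the tangent space of the rank locus. At a critical point, the Hessian of $\varphi$ is positive on $\fg_\C v/\fg v$, by invariance and strict plurisubharmonicity. Hence adding a large multiple of the first Hessian to the second gives a positive form on the subspace in (b), uniformly over our compact set.

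Add to $\varphi$ the plurisubharmonic function $\delta^{3/4}\log(\delta+\rho_r)$. As $\delta\to0$ it tends to zero in $C^1$ on compact sets. Along $\{\mathrm{rank}\leq r\}$ its differential vanishes, and its Hessian is $\delta^{-1/4}$ times that of $\rho_r$, which is zero in rank less than $r$. So for small $\delta$, the critical points of rank at most $r$ are unchanged and are all good. A $C^2$-small invariant perturbation makes all critical orbits nondegenerate, with distinct critical values \cite{Wasserman}, and keeps those of rank at most $r$ good. This completes the induction.

The linearization of the gradient of $\varphi$ is its Hessian. So we have an invariant Stein domain satisfying (a) and (b). Linear interpolation from $\varphi_0$ to $\varphi$ is an equivariant deformation of Stein domains.

\vspace{2mm}
\emph{Step 2: linearization.} At a critical orbit $G/H$, the linearization of $Z$ is diagonalizable, and its eigenvalues are paired by $a\leftrightarrow1-a$. The $0$-eigenspace is tangent to the orbit, and the $1$-eigenspace is dual to it. The other eigenspaces span a symplectic representation $E$ of $H$.

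Choose an equivariant Darboux chart compatible with this splitting, modeled on $(T^*G\times E)/\!/H$. In it, the Liouville form differs from the model one, which is linear on $E$, by $d\psi$, where $\psi$ is invariant and vanishes to third order along the orbit. Cutting off $\psi$ near the orbit changes $Z$ by a vector field which is $C^1$-small and vanishes on the orbit. Adding the differential of a small invariant quadratic function on $E$, suitably cut off, makes the eigenvalues rational. Both changes preserve (a) and (b).

\vspace{2mm}
\emph{Step 3: analytic gluing.} Our domain is now built by successively attaching finitely many equivariant handles. Each handle is analytic, and has a linear Liouville field with rational eigenvalues. Suppose that the part already built is analytic. The next handle is attached by an equivariant contact embedding between analytic contact manifolds. Approximate it by an equivariant analytic embedding, and correct this by Gray's argument, whose vector field is analytic and invariant. On a slightly smaller domain, we get an analytic contact embedding equivariantly isotopic to the original one. Attaching along it changes the result by an equivariant Weinstein homotopy. In this way we obtain an analytic Liouville $G$-manifold $W$ satisfying (a) and (b).

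We claim that the union of the skeleton with the backward flow of any compact subanalytic subset of the boundary is subanalytic. Away from the critical orbit, a trajectory crosses the last cobordism in bounded time, and the flow is analytic. Near the orbit the flow is semialgebraic after a substitution $r=e^{-t/M}$ with $M$ an integer, because the eigenvalues are rational. So the part of our set in the last cobordism is compact and subanalytic, and so is its intersection with the previous boundary. The claim follows by induction. The skeleton is a finite union of stable manifolds, which are isotropic. This proves (c) for $W$.

\vspace{2mm}
\emph{Step 4: return to $X$.} The Liouville field of $\lambda_0$ is complete. By the equivariant form of Moser's argument \cite[Prop.~11.8]{CE}, our deformation gives an equivariant diffeomorphism $\chi:X\to W$ with $\chi^*\lambda_W=\lambda_0+dh$, for an invariant compactly supported $h$. Take any $c$ such that the support of $h$ and the preimage of the skeleton lie in the interior of $X_0$.

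Approximate $\chi$ and $h$ near $X_0$ by equivariant analytic $\chi'$ and $h'$. Then $\chi'^*\lambda_W-\lambda_0-dh'$ is a small invariant analytic form. Moser's argument, whose vector field is now analytic, corrects $\chi'$ so that this form becomes the differential of an invariant analytic function. The resulting pullback of $\lambda_W$ is adapted. \qed

\end{document}
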